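\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\cM}{\mathcal M}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\sh}{\mathrm{sh}}

\begin{document}

\title{\textbf{The shadow of braneworld black holes with a regular bulk}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shadows of black holes in the Randall--Sundrum type II model without prescribing the metric between the near and the far regions. For rotating black holes we show that the edge of the shadow is never an open arc, so the critical observational angle found by Hou, Guo and Chen does not exist. For static black holes we connect the two regions through the nonlinear five-dimensional Einstein equations. We consider a continuous family of regular solutions that starts from small black holes and is described by linearized gravity far from the horizon. For every member, whatever its size, we prove that the effective tidal charge is negative at every radius. It follows that the photon sphere on the brane is unique and lies outside $3M$, that the shadow radius exceeds $3\sqrt3M$, and that the temperature is below $1/(8\pi M)$. The bounds are sharp in the limit of large black holes. We apply them to M87* and Sgr A*.
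\end{abstract}

\section{Introduction}

The detection of gravitational waves \cite{LIGO} and the images of M87* and Sgr A* obtained by the Event Horizon Telescope (EHT) \cite{EHT1,EHT2} have made the strong field of a black hole accessible to measurement. The size of the shadow is now known to ten or twenty percent, and it is widely used to test extensions of general relativity.

One such extension is the Randall--Sundrum (RS) type II model \cite{RS}, in which our universe is a brane in a five-dimensional bulk with AdS length $l$. The bulk acts on the brane through its Weyl tensor \cite{SMS}. In the usual description this effect is a tidal charge $b$, which replaces the squared electric charge of the Kerr--Newman metric \cite{DMPR,AG}. The resulting shadows were computed in \cite{SS,AE} and compared with the EHT data in \cite{BSS,Neves}, and recent studies use the same metric \cite{Nandi,Deng}. It was argued in \cite{DMPR} that $b<0$ is the natural sign, but the equations on the brane allow both. Moreover, the tidal metric does not have the far field required by linearized gravity \cite{GT,Whisker}. Hou, Guo and Chen \cite{HGC} therefore used the tidal metric in the near region only, and matched its geodesics to those of the linearized metric. They found a critical angle beyond which the shadow curve is open. They also obtained values of $b$ of either sign for M87*, depending on the spin.

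In the full theory the two regions are connected by the bulk. Regular static solutions have been found numerically, first for small horizon radius $r_h$ \cite{KTN} and then for $0.07\le r_h/l\le20$ \cite{FW}. Very large ones are obtained by perturbing a numerical AdS/CFT solution \cite{FLW,FW,ACPY}. To our knowledge, the sign of the Weyl stress has been known only in limiting regimes or from such numerical data, and no bound on the shadow has been derived from the bulk equations.

In this work we obtain the sign for static black holes of all sizes, and derive exact bounds on the shadow from it. We take the existence of the family of solutions and its weak-field behaviour as input; the assumptions are listed in sec.~\ref{sec:family}. No expansion in $l/M$ is made. Maximum principles for the curvature of a static bulk were used in \cite{HW,FHW} to bound holographic energies. Our continuity argument is modelled on constant rank theorems for Hessians \cite{CF,GW}, and our heat kernel estimate on \cite{LY}.

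The plan is as follows. In sec.~\ref{sec:geo} we examine null geodesics in the near and far regions of a rotating black hole. In sec.~\ref{sec:bulk} we determine the sign of the tidal charge from the bulk. We bound the shadow in sec.~\ref{sec:shadow}, compare with the EHT data in sec.~\ref{sec:data}, and conclude in sec.~\ref{sec:end}. We set $c=G_4=1$.

\section{Null geodesics in the near and far regions}\label{sec:geo}

In the near region we take the tidal metric, with spin $a\ge0$ and $a^2+b<M^2$. Let $\Delta=r^2-2Mr+a^2+b$ and $\Sigma=r^2+a^2\cos^2\theta$. A photon of energy $E$ and angular momentum $L$ obeys
\begin{equation}
\Sigma^2\dot r^2=\mathcal R\equiv\Pi^2-\Delta K_n,\qquad \Pi=(r^2+a^2)E-aL,\qquad
K_n=p_\theta^2+\Big(aE\sin\theta-\frac{L}{\sin\theta}\Big)^2 .
\end{equation}
In the far region the linearized metric has \cite{GT}
\begin{equation}\label{GT}
-g_{tt}\simeq1-\frac{2M}{r}-\frac{4Ml^2}{3r^3},\qquad g^{rr}\simeq1-\frac{2M}{r}-\frac{2Ml^2}{r^3},
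\end{equation}
together with a term linear in $a$ \cite{Whisker}. Its separation constant is $K_f=p_\theta^2+L^2/\sin^2\theta$.

The matching in \cite{HGC} sets $K_f=K_n$. However, as functions on phase space,
\begin{equation}
K_n-K_f=-2aEL+a^2E^2\sin^2\theta ,
\end{equation}
and this does not decay at large $r$. For example, a retrograde equatorial photon has $p_\theta=0$ along its whole path, whereas $K_f=K_n$ assigns it $p_\theta^2=a^2E^2-2aEL>0$. This is why the upper and lower halves of the curve in \cite{HGC} fail to meet.

In fact no interpolating metric can produce an open curve. Suppose that the exterior is stationary and globally hyperbolic, with time function $t$. Suppose also that it has the tidal form near the horizon and the linearized form at large $r$. We assume nothing in between, and in particular no Carter constant.

At a radial turning point in the near region, $\Pi^2=\Delta K_n$. Since $E\Sigma=\Pi+a(L-aE\sin^2\theta)$ and $K_n\ge(L-aE\sin^2\theta)^2$, we have $|E|\Sigma\le|\Pi|(1+a/\sqrt\Delta)$. Also $\Pi\neq0$, for otherwise the momentum would vanish. Hence
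\begin{equation}
\frac{d\mathcal R}{dr}\le\Pi^2\left[\frac{4r}{\Sigma}\Big(1+\frac a{\sqrt\Delta}\Big)-\frac{2(r-M)}{\Delta}\right]<0
\end{equation}
in some range $r_h<r\le r_*$. All turning points in this range are maxima of $r$, so a ray that enters it never leaves. At large $r$ all turning points are minima, so an outgoing ray never returns.

Now trace rays backwards from a distant stationary observer. The directions whose rays enter $r<r_*$ form the shadow, and they form an open set. The directions whose rays escape form a disjoint open set, which is clearly not empty. The shadow is not empty either. Indeed, take a sphere $t=0$, $r=\text{const}<r_*$. The observer's worldline has a first point in the causal future of this sphere, and that point is joined to the sphere by a null geodesic \cite{HE}. The edge of the shadow therefore disconnects the sky, which an arc cannot do. We conclude:

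\medskip\noindent\textbf{Result 1.} \emph{For every interpolating metric as above and every observational angle, the edge of the shadow separates the sky. It is never an open arc.}

\section{The bulk between the two regions}\label{sec:bulk}

The size of the shadow does depend on the interpolation, which is determined by the bulk. From now on the black hole is static and spherically symmetric, and in this section we set $l=1$.

\subsection{Field equations}

The bulk on one side of the brane is a smooth solution of $R_{AB}=-4g_{AB}$ of the form
\begin{equation}
ds^2=-N^2dt^2+\gamma_{ab}\,dx^adx^b+R^2d\Omega_2^2 .
\end{equation}
The two-dimensional space $(Q,\gamma)$ has one end. Its boundary consists of the axis $R=0$, a compact horizon $N=0$ with surface gravity $\kappa>0$, and the brane. We count these boundaries as part of $Q$. On the brane the extrinsic curvature, taken with the normal $n$ pointing out of the bulk, equals the induced metric.

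In the end there are Poincar\'e coordinates $(r,z)$ with $N\simeq1/z$ and $R\simeq r/z$, and the brane approaches $z=1$. The orthonormal components of the Weyl tensor are $O(z^2/\varrho^3)$, where $\varrho^2=r^2+(z-1)^2$. On the brane $N^2$ and $g^{rr}$ are $1-2M/r+O(r^{-2})$ with $M>0$, and these expansions may be differentiated. We call such a solution a \emph{regular black hole}.

Let $\nabla$ and $\mathcal K$ be the connection and Gauss curvature of $\gamma$. We define
\begin{gather}
\nu=\ln N,\qquad\rho=\ln R,\qquad u=\rho-\nu,\qquad\Phi=\tfrac13(\nu+2\rho),\\
A=1+R^{-2}-|\nabla\rho|^2,\qquad B=1-\nabla\nu\cdot\nabla\rho,\qquad k=\mathcal K+1,\\
S=\frac{\nabla\nabla R}{R}-\gamma,\qquad T=\frac{\nabla\nabla N}{N}-\gamma .
\end{gather}
The quantities $A,B,k,S,T$ are components of the Weyl tensor, so they are regular on the horizon and on the axis. The Einstein equations read
\begin{equation}\label{ein}
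\tr S=A+B,\qquad\tr T=2B,\qquad T+2S=k\gamma ,
\end{equation}
and imply $k=A+2B$. We write $\mu$ for the larger eigenvalue of $T$, so that the other is $2B-\mu$.

On the brane $\partial_n\nu=\partial_n\rho=1$ and the geodesic curvature is $1$. Hence $S$ and $T$ are diagonal in the frame formed by $n$ and the tangent $e_\parallel$. The Einstein tensor of the brane is minus the electric part of the Weyl tensor \cite{SMS}, that is,
\begin{equation}\label{G}
G_{\hat r\hat r}=-k,\qquad G_{\hat t\hat t}=-T_{nn}.
\end{equation}
For the tidal metric these are $-b/r^4$ and $b/r^4$. We therefore define the \emph{effective tidal charge} at areal radius $r$ by $b(r)=r^4k$.

Differentiating $A$ and $B$, and commuting derivatives on $R$ and $N$, we obtain
\begin{gather}
\nabla A=-2(S+A\gamma)\nabla\rho,\qquad \nabla B=-T\nabla\rho-S\nabla\nu-B\nabla(\nu+\rho),\label{dAB}\\
\Div S=\nabla(A+B)+\big[(A+B+k)\gamma-S\big]\nabla\rho,\label{divS}\\
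\nabla_a(NT_{bc})-\nabla_b(NT_{ac})=k(\gamma_{ac}\nabla_bN-\gamma_{bc}\nabla_aN).\label{cod}
\end{gather}
Eq.~\eqref{dAB} gives
\begin{equation}\label{Z}
Z\equiv\nabla k+4k\nabla\Phi=\cM\nabla u,\qquad
\cM\equiv2S-\tfrac23(2A+B)\gamma=\adj T-\tfrac13k\gamma ,
\end{equation}
where $\adj T=(\tr T)\gamma-T$. In particular $\partial_nk=-4k$ on the brane.

Put $C=A-B=R^{-2}-\nabla\rho\cdot\nabla u$, so that $\tr\cM=-2C/3$. From \eqref{divS} and the definitions,
\begin{equation}\label{hessu}
\Div\cM=\tfrac23Z-\cM\nabla\rho+\tfrac89k\nabla u,\qquad
\nabla_a\nabla_bu=\tfrac32\cM_{ab}+C\gamma_{ab}-\nabla_{(a}u\,\nabla_{b)}(\nu+\rho).
\end{equation}
We take the divergence of \eqref{Z} and use $\tr\cM^2=(\tr\cM)^2-2\det\cM$. The result is
\begin{equation}\label{divZ}
\Div Z+\big(3\nabla\Phi-\tfrac23\nabla u\big)\cdot Z=\tfrac89k|\nabla u|^2-3\det\cM .
\end{equation}
The trace equations in \eqref{ein} give $\nabla^2\Phi+3|\nabla\Phi|^2=4+2/(3R^2)$, so \eqref{divZ} is equivalent to
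\begin{equation}\label{keq}
\nabla^2k+(3\nabla\nu+4\nabla\rho)\cdot\nabla k+\big(16+\tfrac83C\big)k
=3\big(\mu-\tfrac13k\big)\big(\mu+A-\tfrac23k\big).
\end{equation}

We also need an equation for $A$. By \eqref{dAB}, $\nabla(R^2A)=-2R^2S\nabla\rho$ and $\nabla(A+B)=-(2A+k)\nabla\rho-S\nabla\nu-B\nabla(\nu+\rho)$. Taking the divergence of the first relation with the help of \eqref{divS}, we find
\begin{equation}\label{Aeq}
(\nabla^2+\nabla\nu\cdot\nabla)(R^2A)=2A-2R^2\big(A^2+B^2+\tr S^2\big).
\end{equation}

The derivative terms in \eqref{keq} form the Laplacian of $\gamma+\kappa^{-2}N^2d\Omega_3^2+R^2d\Omega_4^2$, and those in \eqref{Aeq} form the Laplacian of $\gamma+\kappa^{-2}N^2d\Omega_1^2$. The first metric is smooth at the horizon and the axis, and the second at the horizon. These boundaries can thus be treated as interior points in the maximum principle.

\subsection{A maximum principle for the Weyl tensor}\label{sec:max}

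Consider a regular black hole for which
\begin{equation}\label{weak}
k\le0,\quad\mu\ge0\quad\text{on }Q,\qquad T_{nn}\ge0\quad\text{on the brane},\qquad k\not\equiv0 .
\end{equation}
We show in three steps that $k<0$ and $\mu>0$ everywhere.

Firstly, $A\ge0$. The function $R^2A$ vanishes on the axis and at infinity, so otherwise it has a negative minimum. Away from the brane this contradicts \eqref{Aeq}, whose right side is then negative. On the brane $R^2A=1-R^2(\nabla_\parallel\rho)^2$, so $\nabla_\parallel\rho\ne0$ at the minimum, and the vanishing of the tangential derivative gives $S_{\parallel\parallel}=0$. Then $S_{nn}=A+B=(A+k)/2<0$ and $\partial_n(R^2A)=-2R^2S_{nn}>0$. Thus $R^2A$ decreases into the bulk, which is again a contradiction.

Secondly, $k<0$. The right side of \eqref{keq} is now non-negative. We use the strong maximum principle and Hopf's lemma in the following form \cite{PW}. A non-positive subsolution of a linear elliptic equation with locally bounded coefficients is either identically zero, or else it is negative in the interior and has positive outward derivative at any boundary zero. Since $\partial_nk=-4k$, there is no zero on the brane. Hence $k<0$ on $Q$, and $B=(k-A)/2<0$.

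Thirdly, $\mu>0$. On the axis, l'H\^opital's rule shows that the component of $T$ normal to the axis is $\nabla\nu\cdot\nabla\rho-1=-B>0$. On the horizon it shows that the normal component of $S$ is $-B$, so by \eqref{ein} the component of $T$ along the horizon is $-k>0$.

Suppose that $\mu=0$ at some other point $p$. The eigenvalues of $T$ are distinct near $p$. Let $e_1,e_2$ be smooth unit eigenvectors for $2B-\mu$ and $\mu$, and put $\omega_a=\langle\nabla_{e_a}e_1,e_2\rangle$. Subscripts on scalars denote derivatives along this frame. Eq.~\eqref{dAB} gives $B_2=-(\mu+B)\rho_2+\frac12(\mu-2B-k)\nu_2$, and the two components of \eqref{cod} become
\begin{equation}\label{om}
2(\mu-B)\,\omega_1=\mu_2+2(\mu+B)\rho_2,\qquad 2(\mu-B)\,\omega_2=-\mu_1-(\mu+k)\nu_1 .
\end{equation}
On the brane $T_{nn}\ge0>B$, so we may take $e_2=n$. Then $\omega_1=-1$ and $\rho_2=1$, and \eqref{om} gives $\partial_n\mu=-4\mu$. Whether or not $p$ lies on the brane, we therefore have $\nabla\mu=0$ and $\nabla^2\mu\ge0$ at $p$.

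At $p$ we have $T=\mathrm{diag}(2B,0)$ and $S=\mathrm{diag}(A/2,k/2)$, and hence
\begin{gather*}
\omega_1=-\rho_2,\qquad\omega_2=\frac{k\nu_1}{2B},\qquad k_1=-k(3\rho_1+\nu_1),\qquad B_1=-3B\rho_1-\tfrac12k\nu_1,\\
e_2(\rho_2)=1+\tfrac12k-\rho_2^2-\omega_2\rho_1,\qquad e_1(\nu_1)=1+2B-\nu_1^2+\omega_1\nu_2 .
\end{gather*}
Differentiating \eqref{om} and inserting these values yields
\begin{align}
-2B\,e_2(\omega_1)&=\mu_{22}+2B+Bk-2B\rho_2^2-k\nu_1\rho_1,\\
-2B\,e_1(\omega_2)&=-\mu_{11}-k-2Bk+2k\nu_1^2+k\nu_2\rho_2-\frac{k^2\nu_1^2}{2B}.
\end{align}
The Gauss curvature is $k-1=e_2(\omega_1)-e_1(\omega_2)-\omega_1^2-\omega_2^2$. Using $\nu_1\rho_1+\nu_2\rho_2=1-B$, we arrive at
\begin{equation}
\nabla^2\mu=-k\Big(6B+\frac{A}{B}\,\nu_1^2\Big)<0\qquad\text{at }p ,
\end{equation}
which is a contradiction. In conclusion, \eqref{weak} implies
\begin{equation}\label{strict}
k<0\quad\text{and}\quad\mu>0\qquad\text{on }Q .
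\end{equation}

Conversely, \eqref{strict} implies \eqref{weak}. The first step gives $A\ge0$, hence $B<0$ and $\det T<0$, so $T_{nn}$ has no zero on the brane. Where the brane meets the horizon, $T_{nn}=-k>0$. Thus $T_{nn}=\mu>0$ on the whole brane.

\subsection{The linearized field in the far region}

Next we verify \eqref{strict} for the linearized field of a point mass on the brane. We need this at all distances, including $\varrho\lesssim l$. In the AdS background $\nu=-\ln z$ and $\rho=\ln(r/z)$. Writing $k=-z^4f$, eq.~\eqref{keq} and its boundary condition linearize to
\begin{equation}
f_{zz}+\frac{f_z}{z}+f_{rr}+\frac{4f_r}{r}=0\quad(z>1),\qquad f_z=0\quad(z=1,\ r>0).
\end{equation}
The point mass gives the decaying solution with a $\varrho^{-4}$ singularity, which is the Neumann Green function
\begin{equation}
f=\langle H\rangle,\qquad\langle F\rangle\equiv c\int_0^\infty\tau^{-5/2}e^{-r^2/4\tau}F(\tau,z)\,d\tau .
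\end{equation}
Here $H>0$ is the heat kernel that solves $\mathcal DH=0$, with $\mathcal D=\partial_\tau-\partial_z^2-z^{-1}\partial_z$, subject to $H_z(\tau,1)=0$ and concentrated at $z=1$ when $\tau=0$. The constant $c>0$ is fixed by $f\simeq2M/\varrho^5$ at infinity, in agreement with \eqref{GT}. Hence $k<0$.

Eq.~\eqref{Z} can be written as $\nabla(NR^3k)=NR^3(\adj T)\nabla u$, which gives the orthonormal components
\begin{equation}
T_{zz}=-z^4(3f+rf_r),\qquad T_{rz}=z^4rf_z .
\end{equation}
Eq.~\eqref{dAB} then gives $\partial_z(A/z^2)=z(zf_z+rf_r+2f)$. We integrate this from $z=\infty$ and use $\tr T=k-A$ to find
\begin{equation}
T_{rr}=z^4(f+rf_r)+z^2r\int_z^\infty z'f_r\,dz' .
\end{equation}
Let $\zeta=z-1$, $X=\zeta e_r-re_z$ and $\hat H=\int_z^\infty z'H\,dz'$. We have $rf_r=-r^2\langle H/2\tau\rangle$, and an integration by parts gives $3f+rf_r=\langle2\tau H_\tau\rangle$. Therefore
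\begin{equation}\label{TXX}
\frac{T(X,X)}{z^4}=\zeta^2f+r^2\Big\langle H+\frac W\tau-\frac{\zeta^2\hat H}{2\tau z^2}\Big\rangle,\qquad
W\equiv-2\tau^2H_\tau-2\tau\zeta H_z-\tfrac12\zeta^2H-\tau H .
\end{equation}

With $\Gamma=2\tau H_z+\zeta H$, direct differentiation shows that
\begin{equation}
(\mathcal D+z^{-2})H_z=0,\qquad(\mathcal D+z^{-2})\Gamma=-\frac H{z^2},\qquad\mathcal DW=-\frac{2\tau H_z}{z^2}+\frac{\zeta H}{z},
\end{equation}
and that $H_z=\Gamma=W_z=0$ at $z=1$. To apply the parabolic maximum principle, approximate the initial datum of $H$ by smooth non-increasing functions of fixed mass, constant near $z=1$ and supported in $\zeta<\epsilon$. Then $H_z\le0$ for all $\tau$, so $\mathcal DW\ge0$. The initial values $\zeta H$ of $\Gamma$ and $-\zeta^2H/2$ of $W$ tend to zero in $L^1$ as $\epsilon\to0$. In the limit we obtain $\Gamma\le0$ and $W\ge0$.

Since $z/\zeta$ decreases, $\Gamma\le0$ gives $\hat H\le(z/\zeta)\int_z^\infty\zeta'H\,dz'\le2\tau zH/\zeta$. The expression in angle brackets in \eqref{TXX} is thus at least $H/z$. Hence $T(X,X)\ge z^3f|X|^2$, and the linearized field satisfies
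\begin{equation}\label{lin}
k_{\rm lin}<0,\qquad\mu_{\rm lin}\ge|k_{\rm lin}|/z>0 .
\end{equation}

\subsection{From small to large black holes}\label{sec:family}

We consider a family of regular black holes, labelled by a parameter in an interval, with the following properties.
\begin{enumerate}
\item[(i)] The metric depends continuously on the parameter, in $C^2$ on compact sets.
\item[(ii)] Linearized gravity holds in the far region: $k/k_{\rm lin}\to1$ and $\mu/\mu_{\rm lin}\to1$ as $\varrho\to\infty$, locally uniformly in the parameter.
\item[(iii)] At one end of the interval $r_h\to0$. There the metric divided by $r_h^2$ converges, in $C^2$ on compact sets, to half of the five-dimensional Schwarzschild solution. The ratios in (ii) tend to $1$ as $\varrho/r_h\to\infty$, uniformly for small $r_h$.
\end{enumerate}
This is the standard description, by a near and a far region in five dimensions, of the branch found in \cite{KTN,FW}. We assume these properties and do not prove them.

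Let $I$ be the set of parameters for which \eqref{strict} holds. In the five-dimensional Schwarzschild solution with radial coordinate $\bar r$, one has $-k=\mu=r_h^2/\bar r^4>0$. By (iii) and \eqref{lin}, $I$ therefore contains all sufficiently small black holes. It is open, since \eqref{strict} holds outside a compact set by (ii), and persists inside that set by (i). It is also closed: a limit of members of $I$ satisfies \eqref{weak}, and hence \eqref{strict} by sec.~\ref{sec:max}. So $I$ is the whole interval, and \eqref{G} gives:

\medskip\noindent\textbf{Result 2.} \emph{For every black hole in a family satisfying (i)--(iii), and everywhere on the brane outside and on the horizon,}
\begin{equation}\label{signs}
G_{\hat t\hat t}<0,\qquad G_{\hat r\hat r}>0 .
\end{equation}
\emph{In particular, the effective tidal charge $b(r)$ is negative at every radius.}

\medskip
These signs agree, within its accuracy, with the numerical stress tensor of the infinite-mass limit \cite{FLW,ACPY}.

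There is also a statement about a single regular black hole, which needs none of (i)--(iii). Suppose that $b(r)>0$ somewhere. The function $Y=e^{4\Phi}k$ vanishes on the axis and the horizon, and is $O(\varrho^{-1/3})$ at infinity. So it has a positive maximum. Since $\nabla Y=e^{4\Phi}Z$ and $\partial_nY=0$ on the brane, $Z=0$ and $\Div Z\le0$ at this maximum.

If $\nabla u\neq0$ there, then $\cM\nabla u=0$ forces $\det\cM=0$, which contradicts \eqref{divZ}. Hence $\nabla u=0$, and \eqref{divZ} gives $\det\cM\ge0$. By \eqref{hessu}, $\Hess u$ then has trace $R^{-2}>0$ and determinant $\frac94\det\cM\ge0$. The effective potential for photons is proportional to $e^{-2u}$, so critical points of $u$ are photon spheres.

Thus \emph{a positive tidal charge at any radius requires a photon sphere in five dimensions with $\Hess u\ge0$, that is, with no linearly stable direction in $Q$.} In the family above $\det\cM<0$, so no such photon sphere occurs.

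\section{Shadows seen by distant observers}\label{sec:shadow}

We now work on the brane of a black hole covered by Result 2, where $r=R$ is the areal radius. A prime denotes $r$ times the derivative with respect to outward proper distance. We introduce the positive dimensionless functions
\begin{equation}
P=r^2G_{\hat r\hat r}=-\frac{b(r)}{r^2},\qquad U=-r^2G_{\hat t\hat t},\qquad\varepsilon=\tfrac12(P+3U).
\end{equation}
On the brane $r^2A=1-\rho'^2$, $r^2B=-\nu'\rho'$, $r^2S_{\parallel\parallel}=\rho''$ and $r^2T_{\parallel\parallel}=\nu''+\nu'^2-\nu'\rho'$. Eq.~\eqref{ein} then gives
\begin{equation}\label{brane}
P=\rho'^2+2\nu'\rho'-1,\qquad2\rho''=1-\rho'^2+U,\qquad\nu''=-\nu'(\nu'+\rho')-U .
\end{equation}
Let $x=r/N$, $v=x'/x=\rho'-\nu'$ and $y=\rho'+2\nu'$. In these variables
\begin{equation}\label{vy}
v'=1-\tfrac13v(2y+v)+\varepsilon,\qquad y'=-\tfrac13y(y-v)-\varepsilon,\qquad 3(1+P)=y(y+2v).
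\end{equation}
At infinity $v\simeq1-2M/r$ and $y\simeq1+M/r$. At the horizon $v\simeq-\kappa x$ and $y\simeq2\kappa x$.

The function $x$ diverges at both ends, and $v'=1+\varepsilon>0$ wherever $v=0$. So there is exactly one photon sphere, at a radius $r_\ph$. The shadow radius for a distant observer is $R_\sh=x(r_\ph)$. We write $P_\ph=P(r_\ph)$, so that $y^2=3(1+P_\ph)$ at the photon sphere.

The second equation in \eqref{vy} says that $(Ny)'=-\varepsilon N<0$. As $Ny\to1$ at infinity,
\begin{equation}\label{Ny}
Ny>1 .
\end{equation}
In particular $\rho'=(1+P)/y>0$, so $r$ increases outwards. By \eqref{brane}, the mass function $r(1-\rho'^2)/2$ has derivative $-r\rho'U/2<0$, which gives $r_h>2M$.

The main bound comes from the function
\begin{equation}
V=\frac{x(1-vy)}{y^3}.
\end{equation}
When we differentiate it with \eqref{vy}, all terms without $\varepsilon$ cancel, and
\begin{equation}\label{V}
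V'=-\frac{x\varepsilon}{y^4}\,(y^2+2vy-3)=-\frac{3xP\varepsilon}{y^4}<0 .
\end{equation}
The values of $V$ at infinity, at the photon sphere and at the horizon are therefore ordered as
\begin{equation}\label{chain}
M<\frac{R_\sh}{[3(1+P_\ph)]^{3/2}}<\frac1{4\kappa}.
\end{equation}
Combining this with \eqref{Ny}, we also find $r_\ph=NR_\sh>R_\sh/y>3M(1+P_\ph)$, with $N$ and $y$ evaluated at the photon sphere.

Two further monotone functions give bounds in the opposite direction. Put $w=y+v$. Then $w^2=3+3P+v^2$, so $w>\sqrt3$ by continuity from infinity, and $w'=1-\frac13(w^2-wv+v^2)$. Let $v_0=\sqrt{w^2-3}$, and let $q_\pm=(w\pm v_0)/3$ be the roots of $3q^2-2wq+1=0$. Define
\begin{equation}
m_\pm=x\,(q_\pm-wq_\pm^2+q_\pm^3)=\tfrac12xq_\pm(1-q_\pm^2).
\end{equation}
The first expression is stationary with respect to $q_\pm$, so
\begin{equation}
m_\pm'=xq_\pm^2\Big[\tfrac13(w+v)^2-1-2vq_\pm\Big]=\tfrac13xq_\pm^2(v\mp v_0)^2\ge0 .
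\end{equation}
We have $m_+\to M$ at infinity and $m_-\to1/(4\kappa)$ at the horizon. At the photon sphere $q_\pm=e^{\pm\sigma}/\sqrt3$, where $\sigma>0$ and $\sinh^2\sigma=P_\ph$. Hence
\begin{equation}\label{opp}
\frac{R_\sh}{6\sqrt3}\,(3e^{\sigma}-e^{3\sigma})\le M,\qquad
\frac1{4\kappa}\le\frac{R_\sh}{6\sqrt3}\,(3e^{-\sigma}-e^{-3\sigma})<\frac{R_\sh}{3\sqrt3}.
\end{equation}
Collecting these inequalities, we obtain:

\medskip\noindent\textbf{Result 3.} \emph{Every black hole in a family satisfying (i)--(iii) has exactly one photon sphere on the brane, with $P_\ph=-b(r_\ph)/r_\ph^2>0$. For any value of $M/l$,}
\begin{gather}
r_h>2M,\qquad r_\ph>3M(1+P_\ph),\qquad 3\sqrt3\,M<\frac{3\sqrt3}{4\kappa}<R_\sh ,\\
3\sqrt3\,M\,(1+P_\ph)^{3/2}<R_\sh<\frac{3\sqrt3}{4\kappa}\,(1+P_\ph)^{3/2}.\label{main}
\end{gather}

Thus the shadow is larger than that of the Schwarzschild black hole with the same mass, and also larger than that of the one with the same temperature. The inequalities for $r_\ph$ and $R_\sh$ are opposite to those known for four-dimensional matter obeying the usual energy conditions \cite{Hod,YL}.

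The bounds are sharp. Since $3e^\sigma-e^{3\sigma}=2-3\sigma^2+O(\sigma^3)$, eqs.~\eqref{main} and \eqref{opp} give
\begin{equation}\label{first}
R_\sh=3\sqrt3\,M\Big[1+\tfrac32P_\ph+O\big(P_\ph^{3/2}\big)\Big].
\end{equation}
For large black holes $P$ and $U$ are $O(l^2/M^2)$ \cite{FW}. The leading change of the shadow is then fixed by the effective tidal charge at the photon sphere alone.

The right side of \eqref{V} is quadratic in $P$ and $U$. This agrees with the result of \cite{ACPY} that the temperature is unchanged at first order in $l^2/M^2$. Eq.~\eqref{chain} shows that the exact temperature $\kappa/2\pi$ is always below $1/(8\pi M)$.

\section{Applying to the shadows of M87* and Sgr A*}\label{sec:data}

The EHT results are expressed through the deviation $\delta=R_\sh/(3\sqrt3M)-1$. If spin is neglected, Result 3 gives
\begin{equation}
\delta>0,\qquad 0<-\frac{b(r_\ph)}{r_\ph^2}<(1+\delta)^{2/3}-1 .
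\end{equation}
For M87*, $\delta=-0.01\pm0.17$ \cite{Psaltis,Koch}. For Sgr A*, $\delta=-0.04^{+0.09}_{-0.10}$ with the Keck mass-to-distance ratio, and $\delta=-0.08\pm0.09$ with the VLTI one \cite{EHT2}. The upper ends of these $68\%$ intervals give
\begin{equation}
0<-\frac{b(r_\ph)}{r_\ph^2}<
\begin{cases}
0.11&\text{M87*},\\
0.034&\text{Sgr A* (Keck)},\\
0.007&\text{Sgr A* (VLTI)}.
\end{cases}
\end{equation}
Unlike the constraints in \cite{BSS,Neves,HGC}, these do not assume a form for the near metric.

The lower limit comes from the bulk equations and not from the data. A static black hole of this family cannot have $\delta<0$, for any $l$. The positive values of $b$ allowed by fits to the static tidal metric are therefore not realized in it. For sub-millimetre $l$, the positive deviation \eqref{first} is far too small to be observed.

\section{Closing remarks}\label{sec:end}

We have studied the shadows of RS black holes without choosing a metric between the near and the far regions. For rotating black holes, the edge of the shadow separates the sky at every observational angle. The open curves of \cite{HGC} come from identifying two different separation constants.

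For static black holes we showed that the bulk Einstein equations preserve two sign conditions on the Weyl tensor, and that small black holes satisfy them. On the branch connected to small black holes, the effective tidal charge is therefore negative at all radii and for all masses. The shadow then obeys the sharp bounds \eqref{main}.

Two limitations remain. Results 2 and 3 assume a family with the properties (i)--(iii), for which we rely on the numerical and perturbative constructions cited above. They also concern static solutions only, so they do not exclude a positive tidal charge at finite spin, such as the value found in \cite{HGC} for $a=0.5M$. With rotation the orbit space is three-dimensional, and a different maximum principle would be needed.

\begin{thebibliography}{99}
\bibitem{LIGO} B.~P.~Abbott et al., Phys. Rev. Lett. \textbf{116} (2016) 061102.
\bibitem{EHT1} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{875} (2019) L1.
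\bibitem{EHT2} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{930} (2022) L17.
\bibitem{RS} L.~Randall and R.~Sundrum, Phys. Rev. Lett. \textbf{83} (1999) 4690.
\bibitem{SMS} T.~Shiromizu, K.~Maeda and M.~Sasaki, Phys. Rev. D \textbf{62} (2000) 024012.
\bibitem{DMPR} N.~Dadhich, R.~Maartens, P.~Papadopoulos and V.~Rezania, Phys. Lett. B \textbf{487} (2000) 1.
\bibitem{AG} A.~N.~Aliev and A.~E.~Gumrukcuoglu, Phys. Rev. D \textbf{71} (2005) 104027.
\bibitem{SS} J.~Schee and Z.~Stuchl\'ik, arXiv:0810.4445.
\bibitem{AE} L.~Amarilla and E.~F.~Eiroa, Phys. Rev. D \textbf{85} (2012) 064019.
\bibitem{BSS} I.~Banerjee, S.~Chakraborty and S.~SenGupta, Phys. Rev. D \textbf{101} (2020) 041301.
\bibitem{Neves} J.~C.~S.~Neves, arXiv:2005.00483.
\bibitem{Nandi} K.~K.~Nandi, R.~N.~Izmailov, R.~Kh.~Karimov and A.~A.~Potapov, arXiv:2606.26152.
\bibitem{Deng} W.-H.~Deng, S.~Guo, Q.-Q.~Jiang, K.~Lin and P.~Wang, arXiv:2607.29121.
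\bibitem{GT} J.~Garriga and T.~Tanaka, Phys. Rev. Lett. \textbf{84} (2000) 2778.
\bibitem{Whisker} R.~Whisker, arXiv:0810.1534.
\bibitem{HGC} Y.~Hou, M.~Guo and B.~Chen, \emph{Revisiting the shadow of braneworld black holes}, arXiv:2103.04369.
\bibitem{KTN} H.~Kudoh, T.~Tanaka and T.~Nakamura, Phys. Rev. D \textbf{68} (2003) 024035.
\bibitem{FW} P.~Figueras and T.~Wiseman, arXiv:1105.2558.
\bibitem{FLW} P.~Figueras, J.~Lucietti and T.~Wiseman, arXiv:1104.4489.
\bibitem{ACPY} S.~Abdolrahimi, C.~Catto\"en, D.~N.~Page and S.~Yaghoobpour-Tari, arXiv:1212.5623.
\bibitem{HW} A.~Hickling and T.~Wiseman, arXiv:1507.00015; arXiv:1508.04460.
\bibitem{FHW} S.~Fischetti, A.~Hickling and T.~Wiseman, arXiv:1605.00007.
\bibitem{CF} L.~A.~Caffarelli and A.~Friedman, Duke Math. J. \textbf{52} (1985) 431.
\bibitem{GW} S.~Gleason and T.~Wolff, Commun. Partial Differ. Equ. \textbf{16} (1991) 1925.
\bibitem{LY} P.~Li and S.-T.~Yau, Acta Math. \textbf{156} (1986) 153.
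\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.
\bibitem{PW} M.~H.~Protter and H.~F.~Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, 1967.
\bibitem{Hod} S.~Hod, Phys. Lett. B \textbf{727} (2013) 345.
\bibitem{YL} R.-Q.~Yang and H.~L\"u, Eur. Phys. J. C \textbf{80} (2020) 949.
\bibitem{Psaltis} D.~Psaltis et al., Phys. Rev. Lett. \textbf{125} (2020) 141104.
\bibitem{Koch} P.~Kocherlakota et al., Phys. Rev. D \textbf{103} (2021) 104047.
\end{thebibliography}

\end{document}
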